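# Risk-Averse Control of Discounted Markov Decision Processes: A Decidability Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which risk measures can be optimized exactly in finite Markov decision processes with one discounted reward. For mixtures of conditional values-at-risk, a class containing all spectral risk measures, the answer is a dichotomy. Comparing optimal values is decidable for the expectation and for the worst case, and undecidable for every other mixture. Undecidability extends to all non-trivial distortion measures with an almost everywhere continuous weight, to mean–variance optimization, and to utility functions with a kink. These results hold for every fixed rational discount factor that is not of the form $1/n$. For the value-at-risk, a single strict constraint with a fixed rational threshold is undecidable, and the condition on the discount factor is also necessary.

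## 1 Introduction

**Markov decision processes (MDP)** describe a controller acting in a random environment. In operations research and reinforcement learning, a run is most often evaluated by the *discounted sum* of its rewards. The optimal expectation of this sum is rational and can be computed by linear programming [22].

**Risk-averse control** replaces the expectation by a criterion that is sensitive to bad outcomes. The usual candidates are the following.

- The *worst case* is the least possible payoff. It is often combined with the expectation.
- The *value-at-risk* (VaR) is a quantile of the payoff. Bounding it amounts to bounding the probability of missing a target.
- The *conditional value-at-risk* (CVaR) averages the worst outcomes. *Spectral* and *distortion* measures allow arbitrary weights on the quantiles.
- *Mean–variance* and *expected utility* penalize the spread of the payoff directly.

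Křetínský and Meggendorfer [13] showed that, for one-dimensional reachability and mean payoff, VaR and CVaR constraints can be decided in polynomial time. For the discounted sum, the known methods only approximate the optimum. This raises the question of which risk criteria admit an exact algorithm at all.

**Our contribution.** Fix a rational discount factor $\gamma\in(0,1)$ whose reciprocal is not an integer. Every rational $\gamma\in(1/2,1)$ qualifies. We prove the following.

- A mixture of CVaRs has a decidable comparison problem if and only if it is the expectation or the worst case (Theorem 16). For every other mixture, no algorithm can even select a better one of two initial actions.
- The same holds for every distortion measure with an almost everywhere continuous weight, except the expectation (Theorem 13). It also holds for mean–variance and for utilities with a kink (Theorem 14).
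- It is undecidable whether some strategy achieves $\mathbb P[X>1/2]>1/2$, where $X$ is the discounted sum. If $1/\gamma$ is an integer, such questions are decidable (Theorem 6).

The MDP are finite and fully observable, and have one reward function and one objective. The proofs rest on two observations.

- After $n$ steps, the possible accumulated rewards form a grid much finer than $\gamma^n$. The rescaled distance to a target can therefore encode an arbitrary finite word.
- A risk-sensitive controller can be made to read this word letter by letter, whichever state it observes. It then behaves like the input of a probabilistic automaton.

A general risk measure offers no algebraic identity from which to obtain a rational threshold. We therefore compare two MDP, in a way that is valid for a whole family of utility functions at once.

### 1.1 Related work

**Quantiles.** Threshold probabilities of discounted sums were studied by White [25]. Approximation algorithms appear in [9, 23]. Exact percentile queries were left open in [23], where they are related to the target discounted-sum problem [8]. Recently, Bertrand et al. [6] computed the probability that a Markov chain hits a target exactly, and approximated the probability that it exceeds one. Finite-horizon quantile evaluation is PP-hard [3].

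**CVaR and spectral measures.** Dynamic programming on a continuous augmented state space is developed in [5, 11] for CVaR and in [4] for spectral measures. For undiscounted total rewards, CVaR can be optimized in exponential time if the weights are non-negative [19, 21]. With integer weights the problem is Positivity-hard, as shown by Piribauer and Baier [21]. They remark that they know no natural undecidable problem for finite MDP with one weight function and one objective.

**Variance and worst case.** The variance of the discounted sum goes back to Sobel [24], and finite-horizon mean–variance optimization is NP-hard [18]. Expectation under a worst-case guarantee is studied in [10] for other payoffs. The two decidable cases of our dichotomy are exactly the law-invariant coherent measures that are time-consistent [14].

**Techniques.** Probabilistic automata are the standard source of undecidability under partial observation [17]. Lemma 5 is a form of numeration in a rational base [2]. Section 5 uses a fair casino in the spirit of Dubins and Savage [12]. Analysing a non-linear criterion through local utility functions is an idea of Machina [16].

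## 2 Preliminaries

### 2.1 Basic definitions

A *lottery* is a finitely supported distribution on $\mathbb Q$ with rational probabilities. We write $[x]$ for the Dirac distribution at $x$, and $c+Y$ for the lottery $Y$ shifted by $c$.

**Markov decision processes.** An MDP has finitely many states, one of which is initial, and a finite non-empty set of actions in each state. Each action has a finitely supported rational distribution over pairs of a rational reward and a successor state. To *stop with* a lottery $Y$ means to draw the reward from $Y$ and move to an absorbing state with reward $0$.

**Strategies.** A strategy maps each finite path to a distribution over the available actions. Equivalently, it may use a randomly updated memory, as in [13]. In particular, strategies are closed under convex combinations.

**Discounted payoff.** A run with rewards $r_0,r_1,\dots$ has payoff $X=\sum_i\gamma^ir_i$. Let $X_n=\sum_i\gamma^ir_{n+i}$. Given a target $t\in\mathbb R$, the *residuals* along the run are $t_0=t$ and $t_{n+1}=(t_n-r_n)/\gamma$. They satisfy

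$$X-t=\gamma^n(X_n-t_n).\tag{1}$$

**Remark 1.** We use three elementary transformations.

1. An MDP with discount $\gamma^k$ is simulated with discount $\gamma$ by inserting $k-1$ idle steps after each transition.
2. We can apply a rational affine map to the payoff. We can also prepend a random step that either starts the MDP or stops with a constant. The delay is compensated by dividing the later rewards by $\gamma$.
3. Rewards can be moved to states, as in [13], by storing each reward, divided by $\gamma$, in the successor state.

### 2.2 Probabilistic automata

A *probabilistic automaton* $\mathcal A$ has finitely many states, an initial state, a set of accepting states, and a rational stochastic matrix for each of the letters $0$ and $1$. We write $\mathcal A(w)$ for the probability of being in an accepting state after reading $w$. The automaton is *non-empty* if $\mathcal A(w)>1/2$ for some $w\in\{0,1\}^*$, and *empty* otherwise.

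**Proposition 2** ([20]; see also [7]). *From a Turing machine one can compute a probabilistic automaton that is non-empty if and only if the machine halts.*

## 3 Risk criteria and problem statement

A *criterion* $\rho$ assigns a real number to each bounded distribution, larger numbers being better. Let $F_X$ be the distribution function of $X$. We set

$$\mathrm{VaR}_p(X)=\inf\{x\mid F_X(x)\ge p\},\qquad \mathrm{CVaR}_p(X)=\frac1p\int_0^p\mathrm{VaR}_q(X)\,dq .$$

Thus $\mathrm{CVaR}_1=\mathbb E$. The worst case is $\mathrm{CVaR}_0=\operatorname{ess\,inf}$.

**Distortion measures.** A probability density $\varphi$ on $(0,1)$, called the *weight*, defines the criterion

$$\rho_\varphi(X)=\int_0^1\varphi(q)\,\mathrm{VaR}_q(X)\,dq$$

of Yaari [26]. It is *spectral* [1] if $\varphi$ is non-increasing. With $g(p)=\int_0^p\varphi$, Fubini's theorem gives

$$\rho_\varphi(X)-\rho_\varphi(X')=\int_{\mathbb R}\big(g(F_{X'}(x))-g(F_X(x))\big)\,dx.\tag{2}$$

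**CVaR mixtures.** A probability measure $\mu$ on $[0,1]$ defines the *mixture* $\int\mathrm{CVaR}_p\,d\mu(p)$. These are the law-invariant, comonotone, coherent risk measures of Kusuoka [15].

**Problems.** The *value* $\mathrm{val}(M)$ is the supremum of $\rho(X)$ over all strategies of the MDP $M$. Given two MDP, the *comparison problem* asks whether the first has a larger value than the second. The *choice problem* asks to output one of maximal value, with either answer allowed in case of a tie. This is the task of a controller who has to commit to one of two initial actions.

**Definition 3.** A criterion is *hard* for $\gamma$ if there are a fixed MDP $N_0$ and a computable map $\mathcal A\mapsto N_{\mathcal A}$ such that $\mathrm{val}(N_{\mathcal A})>\mathrm{val}(N_0)$ if and only if $\mathcal A$ is non-empty.

We do not assume that the criterion is computable. Our maps depend on it only through finitely many rational constants.

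**Lemma 4.** *For a hard criterion, the comparison problem is undecidable and no algorithm solves the choice problem.*

*Proof.* The first claim follows from Proposition 2. For the second, given a Turing machine, compute automata $\mathcal A_0,\mathcal A_1$ such that $\mathcal A_i$ is non-empty exactly if the machine halts with output $i$. In that case $N_{\mathcal A_i}$ has a strictly larger value than $N_{\mathcal A_{1-i}}$. An algorithm for the choice problem would thus separate the machines with output $0$ from those with output $1$. These two sets are recursively inseparable. ∎

## 4 Steering the residual

Unless stated otherwise, $\gamma\in(0,1)$ is rational and $1/\gamma$ is not an integer. By Remark 1, we may build our MDP for a discount $\lambda=\gamma^k\le1/12$. Payoffs and residuals in the constructions refer to $\lambda$.

Write $\lambda=\alpha/\beta$ in lowest terms, so that $\alpha\ge2$. Put $m=\beta+1$ and $D=\{-m,\dots,m\}$. The next lemma says that rewards from $D$ can move the residual into any prescribed interval. It is the only place where we use $\alpha\ge2$.

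**Lemma 5.** *For every non-empty bounded open interval $I$ there is an $N\ge1$ such that every $t\in[-1,1]$ can be written as*

$$t=\sum_{i<N}d_i\lambda^i+\lambda^Ny\qquad\text{with }d_0,\dots,d_{N-1}\in D\text{ and }y\in I.$$

*Proof.* As $\alpha$ and $\beta$ are coprime, the integer combinations of $1,\lambda,\dots,\lambda^{N-1}$ are exactly the multiples of $\beta^{1-N}$. The interval $t-\lambda^NI$ has length $\alpha^N\beta^{-N}|I|$. For $N$ large enough, independently of $t$, this length exceeds $\beta^{1-N}$ and the interval lies in $[-2,2]$. Hence it contains a number $\sum_{i<N}d_i\lambda^i$ with all $d_i\in\mathbb Z$.

Using $\beta\lambda^i=\alpha\lambda^{i-1}$, reduce $d_{N-1},\dots,d_1$, in this order, to $\{0,\dots,\beta-1\}$ without changing the sum. Then $0\le\sum_{i\ge1}d_i\lambda^i\le\beta-1$, and so $|d_0|\le\beta+1$. ∎

## 5 Value-at-risk

We begin with VaR, where the reduction is explicit and the threshold is rational. Note that $\mathrm{VaR}_p(X)>v$ if and only if $\mathbb P[X>v]>1-p$.

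**Theorem 6.** *Let $\gamma,p\in(0,1)$ be arbitrary rationals. Consider the problem whether, given an MDP and $v\in\mathbb Q$, some strategy achieves $\mathrm{VaR}_p(X)>v$. It is decidable if $1/\gamma$ is an integer. Otherwise it is undecidable already for $v=p$, and $\mathrm{VaR}_p$ is hard.*

*Proof.* **Decidability.** This direction is standard. If $1/\gamma$ is an integer, all residuals of $v$ have a common denominator. Let $H$ bound the absolute value of all payoffs. By (1), $X>v$ holds exactly if some residual is below $-H$, and it fails once a residual exceeds $H$. Only finitely many residuals lie in $[-H,H]$. So the problem is one of maximal reachability in a finite MDP.

**Bets.** For hardness, choose $k$ so large that also $\lambda/2\le\min(p,1-p)$. For $r\in[0,1-\lambda]$, the *bet $r$* is an action that

- stops with $0$, with probability $r$;
- stops with $r+\lambda$, with probability $1-r-\lambda$;
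- pays $r$ and continues, with probability $\lambda$.

Suppose the continuation has payoff $X'\in[0,1]$, and let $t'=(t-r)/\lambda$. Then $X\in[0,1]$ and

$$\mathbb P[X\ge t]=\begin{cases}1-r&\text{if }0<t\le r,\\ 1-r-\lambda+\lambda\,\mathbb P[X'\ge t']&\text{if }r<t\le r+\lambda,\\ 0&\text{if }t>r+\lambda.\end{cases}\tag{3}$$

Let $f(t)$ be $1-t$ truncated to $[0,1]$. In the middle case the bet is fair, in the sense that

$$\mathbb P[X\ge t]-f(t)=\lambda\big(\mathbb P[X'\ge t']-f(t')\big).\tag{4}$$

If $r<t<r+\lambda$, then (4) also holds with $>$ in place of $\ge$.

**The MDP.** The states are an initial state, the states of $\mathcal A$, and the absorbing state.

The initial state offers the bet $p-\lambda/2$ and the bets $(1-\lambda)/2+d/(4m)$ for $d\in D$. Each comes in two versions. One continues in the same state, the other in the initial state of $\mathcal A$.

A state of $\mathcal A$ offers, for each letter $a\in\{0,1\}$, the bet $a\lambda$, which continues according to the matrix of $a$. It also offers a *closing* action, which stops with $1/2$ or $0$. The probability of $1/2$ is $3/4$ in accepting states and $1/4$ in the others.

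**Non-empty automata.** Let $\mathcal A(w)=1/2+2\varepsilon$ with $\varepsilon>0$. The residuals that the bets for $w$ map into $(1/2-\varepsilon,1/2)$ form an open interval $I_w$.

Start with target $p$. The bet $p-\lambda/2$ leads to the residual $1/2$. If we write residuals as $1/2+y/(4m)$, the bet for $d\in D$ maps $y$ to $(y-d)/\lambda$. By Lemma 5, some sequence of these bets enters $\mathcal A$ with a residual in $I_w$. Then play $w$ and close.

The closing action exceeds the last residual $t_n$ with probability $1/4+\mathcal A(w)/2=1/2+\varepsilon>f(t_n)$. By backward induction, every earlier residual lies in $(r,r+\lambda)$ for the bet $r$ played there. So (4) yields $\mathbb P[X>p]>f(p)=1-p$.

**Empty automata.** Let $V_s(t)$ be the supremum of $\mathbb P[X\ge t]$ from state $s$. Let $V_w(t)$ be the average of $V_s(t)$ over the state distribution of $\mathcal A$ after the word $w$. Let $\xi\ge0$ be the least number such that $V_{\mathrm{init}}\le f+\xi$ and $V_w\le f+\xi$ for all $w$. We show $\xi\le\lambda\xi$. Only targets $t>0$ need to be considered.

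By (3) and (4), $V_{\mathrm{init}}\le f+\lambda\xi$. For $V_w$ there are two cases.

- Let $a\lambda<t\le(a+1)\lambda$ for a letter $a$. Its bet succeeds with probability at least $1-(a+1)\lambda\ge3/4$. By (3), the other letter does no better, and neither does closing. So $a$ is optimal in *every* state of $\mathcal A$. Averaging (4) gives $V_w(t)-f(t)=\lambda(V_{wa}(t')-f(t'))\le\lambda\xi$.
- Let $t>2\lambda$. Only closing can succeed, and only if $t\le1/2$. In that case $V_w(t)=1/4+\mathcal A(w)/2\le1/2\le f(t)$.

Hence $\xi=0$. Every strategy has $\mathbb P[X\ge t]\le f(t)$ for all $t$, and thus $\mathrm{VaR}_p(X)\le p$. For Definition 3, take $N_0$ with constant payoff $p$. ∎

The same reduction applies to the event $X\ge v$, and to the upper quantile used as VaR in [13].

## 6 The general reduction

The previous proof depends on the exact identity (4). We now give a construction that needs only inequalities and tolerates perturbations of the objective.

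### 6.1 Probes

A *utility class* of degree $\nu$ is a set $U$ of continuous functions $\mathbb R\to\mathbb R$ with two properties. It is uniformly bounded on each bounded interval, and with each $u$ it contains $x\mapsto c^{-\nu}u(cx)$ for all $c>0$.

We say that $Y$ *dominates $Y'$ at $t$ with margin $\varepsilon$* if

$$\mathbb E\,u(Y-t)\ge\mathbb E\,u(Y'-t)+\varepsilon\qquad\text{for all }u\in U.$$

For margin $0$ we write $Y\succeq_tY'$. Strategies are compared through their payoffs.

**Remark 7.** By (1) and closure under rescaling, local improvements are global ones. Consider a history of length $n$, probability $P$ and residual $t_n$. Replace the continuation of a strategy there by one that dominates it at $t_n$ with margin $\varepsilon$. The new strategy then dominates the old one at $t$ with margin $P\lambda^{\nu n}\varepsilon$. This can be done on countably many disjoint events at once, and the events may include the strategy's own random choices.

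**Definition 8.** A *probe* for $U$ consists of lotteries $L_0,L_1,L_2,G,B$, a finite set $\mathcal Z$ of lotteries, a non-empty open interval $J\subseteq[-1/4,1/4]$, and $\varepsilon>0$, such that:

- **(P1)** If $|t-a|\le1/4$ and $b\ne a$, then $L_a$ dominates $L_b$ at $t$ with margin $\varepsilon$.
- **(P2)** $G\succeq_tB$ for all $t$.
- **(P3)** If $|t|>1/4$, then $Z\succeq_tG$ for some $Z\in\mathcal Z$.
- **(P4)** If $t\in J$, then $G$ dominates $B$ at $t$ with margin $\varepsilon$, and $B\succeq_tZ$ for all $Z\in\mathcal Z$.

The lotteries $L_a$ act as a scoring rule that makes the controller reveal where its residual lies. The good lottery $G$ and the bad lottery $B$ will stand for acceptance and rejection. The lotteries in $\mathcal Z$ outperform both when the residual is far away.

For real slopes $s_-,s_+\ge0$ and $0<\eta<1$, let $U(s_-,s_+,\eta)$ consist of all functions $u(x)=\int_0^xh$, where $h$ is measurable and, almost everywhere,

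$$|h-s_-|\le\eta s_-\ \text{ on }(-\infty,0),\qquad|h-s_+|\le\eta s_+\ \text{ on }(0,\infty).$$

This is a utility class of degree $1$.

**Lemma 9.** *If $s_-\ne s_+$, then $U(s_-,s_+,\eta)$ has a probe for some $\eta>0$. The class $\{x\mapsto-x^2\}$ of degree $2$ also has a probe.*

*Proof.* Let $u_0$ be the member with the exact slopes $s_\pm$. It is a linear function plus $\kappa|x|$, where $\kappa=(s_+-s_-)/2\neq0$. As $\eta\to0$, the whole class converges to $u_0$ uniformly on bounded intervals.

The signed measure $W_{c,\ell}=\operatorname{sgn}(\kappa)\big([c-\ell]-2[c]+[c+\ell]\big)$ has total mass $0$, and

$$\int u_0(x-t)\,dW_{c,\ell}(x)=2|\kappa|\max(0,\ \ell-|t-c|).\tag{5}$$

Obtain $L_a$ by adding $\frac1{14}W_{a,1/2}$ to the uniform distribution on the seven points $-\frac12,0,\frac12,\dots,\frac52$. By (5), condition (P1) holds for $u_0$ with margin $|\kappa|/28$. So it holds for the class, with a smaller margin, when $\eta$ is small.

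Let $B$ be uniform on $\{-\frac18,0,\frac18\}$, and obtain $B'$ by subtracting $\frac16W_{0,1/8}$ from it. Both have mean $0$, and $\mathbb Eu_0(B')=\mathbb Eu_0(B)-|\kappa|/24$. For a rational $0<\zeta\le1/16$, put $G=\zeta+B$, $Z=2\zeta+B'$ and $\mathcal Z=\{Z\}$. Choose $\zeta$ so small that

$$\mathbb Eu_0(G)>\mathbb Eu_0(B)>\mathbb Eu_0(Z).$$

By continuity, (P4) holds for a small interval $J$ around $0$ and for small $\eta$ and $\varepsilon$. Condition (P2) holds because every $u$ in the class is non-decreasing.

For (P3), let $|t|>1/4$. The lotteries $G$ and $Z$ are supported in $[-1/4,1/4]$. For $y$ in this interval, $y-t$ has a fixed sign; let $s$ be the corresponding slope. Then $u(y-t)-u(-t)$ differs from $sy$ by at most $\eta s/4$. Hence

$$\mathbb Eu(Z-t)-\mathbb Eu(G-t)\ge s(\zeta-\eta/2),$$

which is non-negative for $\eta\le2\zeta$.

For $-x^2$, take $L_a=[a]$, $G=[0]$, $B$ uniform on $\{\pm\frac14\}$, $\mathcal Z=\{[-\frac12],[\frac12]\}$, $J=(-\frac18,\frac18)$ and $\varepsilon=\frac1{16}$. All four conditions follow from $\mathbb E(Y-t)^2=\operatorname{Var}Y+(\mathbb EY-t)^2$. ∎

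### 6.2 The reading gadget

Fix a utility class $U$ with a probe, and a small rational $\delta>0$ specified below. The gadget has two parts. The *test* consists of the states of $\mathcal A$, and the *reference* is a single state. Every state has actions of three *types*.

- **Type $a\in\{0,1\}$.** With probability $1-\delta$, stop with $L_a$. With probability $\delta$, pay $a$ and continue. The test then moves according to the matrix of $a$, and the reference stays in its state.
- **Type $2$, closing with $Y$.** With probability $1-\delta$, stop with $L_2$. With probability $\delta$, stop with $2+Y$.

In the test, $Y$ is $G$ in accepting states and $B$ in the others. In the reference, the controller chooses $Y$. It may take any member of $\mathcal Z$ or the *even mixture*, which draws from $G$ or $B$ with probability $1/2$ each.

Let $C$ bound the absolute value of all these rewards, so that payoffs lie in $[-2C,2C]$. Let $K$ bound $|u|$ on $[-2C-3,2C+3]$ for all $u\in U$. We choose $\delta$ with $(1-\delta)\varepsilon\ge2\delta K$. None of these constants depends on $\mathcal A$.

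A residual $t$ *points to* $a\in\{0,1,2\}$ if $|t-a|\le1/4$. When the letter $a$ is played and the run continues, consecutive residuals satisfy $t=a+\lambda t'$. If $t'$ points to anything, then $|\lambda t'|\le1/4$, so $t$ points to $a$. By induction we obtain:

> $(*)$ If a residual in the gadget points to some type, then every earlier residual in the gadget points to the letter played there.

A strategy is *obedient* if it plays an action of type $a$ whenever the residual points to $a$.

**Lemma 10.** *For every target $t$, every strategy in the test or in the reference is dominated at $t$ by an obedient one.*

*Proof.* Suppose the current residual $t'$ points to $a$. A continuation that starts with type $b$ has expected utility within $\delta K$ of $(1-\delta)\,\mathbb Eu(L_b-t')$. By (P1) and the choice of $\delta$, every continuation starting with type $a$ dominates every continuation starting with another type.

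Follow the given strategy until it first draws a disobedient action, and switch at that moment to a fixed obedient strategy. The claim follows from Remark 7. ∎

**Lemma 11.**

1. *If $\mathcal A$ is empty, then for every $t\in\mathbb R$, every test strategy from the initial state of $\mathcal A$ is dominated at $t$ by a reference strategy.*
2. *If $\mathcal A$ is non-empty, there are a non-empty open interval $I\subseteq[-3,3]$, a test strategy and $\varepsilon'>0$ such that, at every $t\in I$, this strategy dominates every reference strategy with margin $\varepsilon'$.*

*Proof.* (1) By Lemma 10, we may assume that the test strategy is obedient.

Suppose first that, with positive probability, it closes after a word $w$ at a residual pointing to $2$. By $(*)$ and obedience, every run that is not stopped earlier reads $w$ and then closes, whichever states it visits. The closing lottery is therefore $G$ with probability $\mathcal A(w)\le1/2$, and $B$ otherwise. By (P2), the reference strategy that plays $w$ and closes with the even mixture dominates it.

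Otherwise, the strategy closes only at residuals $t'$ with $|t'-2|>1/4$. The reference can imitate it by simulating the state of $\mathcal A$ in its memory. On closing, it chooses $Z\in\mathcal Z$ with $Z\succeq_{t'-2}G\succeq_{t'-2}B$, which exists by (P3) and (P2).

(2) Let $w=w_0\cdots w_{n-1}$ satisfy $\mathcal A(w)>1/2$, and put

$$I=\sum_{i<n}w_i\lambda^i+\lambda^n(2+J).$$

For $t\in I$, the residual after $w$ lies in $2+J$. By $(*)$, the earlier residuals point to the letters of $w$; in particular $I\subseteq[-3,3]$. So every obedient reference strategy plays $w$ and closes. By (P4), the even mixture is its best choice of closing lottery.

The test strategy that plays $w$ and closes dominates this reference strategy with margin

$$\varepsilon'=\delta^{n+1}\lambda^{\nu n}\big(\mathcal A(w)-\tfrac12\big)\varepsilon.$$

Lemma 10 extends the comparison to all reference strategies. ∎

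### 6.3 The two MDP

The MDP $M_{\mathcal A}$ starts in a *steering state* with a single action. This action pays a uniformly random reward from $D$. Independently of the reward, it either stays or moves to an *entry state*, with probability $1/2$ each.

The entry state offers the actions of the reference and those of the initial state of the test. The MDP $M_0$ is obtained by deleting the test, and so does not depend on $\mathcal A$. All payoffs lie in $(-H,H)$ for a rational constant $H$.

**Theorem 12.** *Let $U$ be a utility class with a probe.*

1. *If $\mathcal A$ is empty, then for every $t\in\mathbb R$, every strategy of $M_{\mathcal A}$ is dominated at $t$ by a strategy of $M_0$.*
2. *If $\mathcal A$ is non-empty, there is $\varepsilon''>0$ such that, for every $t\in[-1,1]$, every strategy of $M_0$ is dominated at $t$ with margin $\varepsilon''$ by a strategy of $M_{\mathcal A}$.*

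*Proof.* (1) After each history that reaches the entry state, the continuation is a convex combination of a test strategy and a reference strategy. Replace the test strategy using Lemma 11(1), and apply Remark 7.

(2) Take $I$ and $\varepsilon'$ from Lemma 11(2), and $N$ from Lemma 5. For each $t\in[-1,1]$, some history of length $N$ and probability $(2|D|)^{-N}$ reaches the entry state with a residual in $I$. Switch to the test strategy after this one history. Remark 7 gives the margin $\varepsilon''=(2|D|)^{-N}\lambda^{\nu N}\varepsilon'$. ∎

The dominating strategy does not depend on $u\in U$. This allows us to choose the utility function after both strategies are known.

## 7 Classification of risk measures

### 7.1 Distortion measures

**Theorem 13.** *Let the weight $\varphi$ be continuous almost everywhere. Then either $\rho_\varphi=\mathbb E$ or $\rho_\varphi$ is hard. In particular, every spectral measure other than the expectation is hard.*

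*Proof.* Assume that $\varphi$ is not almost everywhere equal to $1$. We first find points $p_-<p_+$ and distinct numbers $s_-,s_+\ge0$ such that, for every $\eta>0$,

$$|\varphi-s_\pm|\le\eta s_\pm\quad\text{almost everywhere on a neighbourhood of }p_\pm.\tag{6}$$

If $\varphi$ takes two distinct positive values at points of continuity, these points work. Otherwise, its values at points of continuity are exactly $0$ and one number $c>0$. Near a point of continuity with value $0$ we have $\varphi<c$, hence $\varphi=0$ almost everywhere. So one point of each kind works.

Take $\eta$ from Lemma 9, let $U=U(s_-,s_+,\eta)$, and build $M_0$ and $M_{\mathcal A}$. Choose positive rationals $q_-<q_+$ and $\pi$ such that the intervals $[q_\pm,q_\pm+\pi]\subseteq(0,1)$ lie in the neighbourhoods from (6).

Define $N_0$ and $N_{\mathcal A}$ by prepending a random step. With probability $\pi$, it starts $M_0$ or $M_{\mathcal A}$, respectively. Otherwise it stops with $-H$, $0$ or $H$, with probabilities $q_-$, $q_+-q_-$ and $1-q_+-\pi$.

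If the inner MDP has payoff $X$, the overall payoff $\tilde X$ satisfies

$$F_{\tilde X}=q_-+\pi F_X\ \text{ on }[-H,0),\qquad F_{\tilde X}=q_++\pi F_X\ \text{ on }[0,H).$$

Consider two inner payoffs $X$ and $X'$. Let $h(x)$ be the average of $\varphi$ between $F_{\tilde X}(x)$ and $F_{\tilde X'}(x)$. Where these two numbers coincide, let $h(x)$ be $s_-$ for $x<0$ and $s_+$ for $x\ge0$. By (6), the function $u(x)=\int_0^xh$ belongs to $U$. By (2) and integration by parts,

$$\rho_\varphi(\tilde X)-\rho_\varphi(\tilde X')=\pi\int h\,(F_{X'}-F_X)\,dx=\pi\big(\mathbb Eu(X)-\mathbb Eu(X')\big).$$

So if $X$ dominates $X'$ at $0$ with some margin, then $\rho_\varphi$ gains at least $\pi$ times that margin. Theorem 12 now gives $\mathrm{val}(N_{\mathcal A})\le\mathrm{val}(N_0)$ for empty $\mathcal A$, and $\mathrm{val}(N_{\mathcal A})\ge\mathrm{val}(N_0)+\pi\varepsilon''$ otherwise. ∎

### 7.2 Mean–variance and expected utility

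**Theorem 14.** *The following criteria are hard:*

1. *$\mathbb EX-\theta\operatorname{Var}X$, for every rational $\theta>0$;*
2. *$\mathbb E\,v(X)$, for every continuous $v$ that is continuously differentiable on a punctured neighbourhood of a point $z$, where $v'$ has distinct, finite, positive one-sided limits.*

*Proof.* (1) Use the class $\{u\}$ with $u(x)=-x^2$. Start the inner MDP with probability $\pi$, and otherwise stop with $c=-1/(2\theta)$. Then

$$\mathbb E\tilde X-\theta\operatorname{Var}\tilde X=\max_t\Big(t-\frac1{4\theta}-\theta(1-\pi)(c-t)^2+\theta\pi\,\mathbb Eu(X-t)\Big).$$

The maximum is attained at $t=\mathbb E\tilde X-c=\pi(\mathbb EX-c)$. For small $\pi$, this point lies in $[-1,1]$ for all strategies. Apply Theorem 12 to each strategy at its own maximizing $t$.

(2) Use $U(s_-,s_+,\eta)$, where $s_\pm$ are the one-sided limits of $v'$. For a small rational $c>0$, the function $x\mapsto(v(z+cx)-v(z))/c$ agrees on $[-H-1,H+1]$ with some $u$ in this class. Choose a rational $z'$ such that $t=(z-z')/c$ lies in $[-1,1]$, and transform the payoff to $z'+cX$. Since $v(z'+cX)=v(z)+c\,u(X-t)$, Theorem 12 applies. ∎

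### 7.3 Worst-case guarantees and the dichotomy

It remains to treat combinations of the expectation with the worst case. Call a strategy *$t$-safe* if $X\ge t$ almost surely. Random steering could violate such a guarantee, so the controller needs a way to quit.

**Lemma 15.** *There are an MDP $M'_0$ with a $0$-safe strategy and a computable map $\mathcal A\mapsto M'_{\mathcal A}$, with all payoffs bounded by a constant $H$, such that:*

1. *If $\mathcal A$ is empty, then for every $t\in\mathbb R$ and every $t$-safe strategy of $M'_{\mathcal A}$, some $t$-safe strategy of $M'_0$ has at least the same expectation.*
2. *If $\mathcal A$ is non-empty, there is $\varepsilon''>0$ such that, for every $t\in[-1,1]$ and every $t$-safe strategy of $M'_0$, some $t$-safe strategy of $M'_{\mathcal A}$ has an expectation larger by at least $\varepsilon''$.*

*Proof.* **Construction.** Put $Q=3m/\lambda$. Use the construction of Section 6 with $J=(-\frac14,\frac14)$, $\mathcal Z=\{Z\}$, and any lotteries with the following data.

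| Lottery | $L_a$ | $G$ | $B$ | $Z$ |
|---|---|---|---|---|
| Least value | $a+\frac14$ | $\frac14$ | $\frac14$ | $-\frac14$ |
| Mean | $Q+3-a$ | $2$ | $1$ | $3$ |

We make two changes. Every non-absorbing state gets an action *quit*, which stops with $Q$. The steering action now stops with $Q+1$ with probability $1-\delta$, and otherwise behaves as before. Quitting immediately is $0$-safe.

Every action thus draws from a *main lottery* with probability $1-\delta$, namely $L_a$, $[Q]$ or $[Q+1]$. Let $C$ bound all rewards, and choose $\delta$ with $1-\delta\ge4\delta C$. Then an action whose main lottery has a mean larger by at least $1$ yields at least as high an expectation, whatever the continuations are.

**Obedience.** Let $\tau$ be the obedient strategy that quits when the residual points nowhere and uses the even mixture when closing in the reference. It is safe from every residual $t$ that points to some $a$. Indeed, $L_a\ge a+\frac14\ge t$, the outcomes $2+G$ and $2+B$ are at least $2+\frac14$, and the next residual is at most $1/(4\lambda)\le Q$.

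At such a residual, types $b<a$ are unsafe. Types $b>a$ and quitting have main lotteries whose means are smaller by at least $1$. So switching to $\tau$ at the first disobedience preserves safety and does not decrease the expectation. We may therefore restrict attention to safe obedient strategies in the gadget.

**Claim 1.** Consider the two cases in the proof of Lemma 11(1). In the first, the even mixture is safe, and its mean is at least that of the test's closing lottery. In the second, a safe closing action at a residual $t'$ that does not point to $2$ forces $t'<2-\frac14$. Then $Z$ is safe and has a larger mean than $G$ and $B$. In both cases the test can be replaced by the reference.

**Claim 2.** Take $w$ and $I$ as in the proof of Lemma 11(2), and the steering history of length $N$ from Lemma 5. By backward induction, its residuals lie in $[-2m,2m]$. From any of them, one steering step leads to a residual of at most $Q$, whatever its outcome.

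If the given strategy quits along this history, let it steer instead, and quit as soon as the run leaves the history or completes it. This is safe and does not decrease the expectation. The history now has probability $(\delta/(2|D|))^N$.

After it, a safe obedient reference strategy plays $w$ and closes at a residual in $2+J$. There $Z$ is unsafe, so it uses the even mixture. The test strategy that plays $w$ and closes is also safe, and gains $\delta^{|w|+1}\lambda^{|w|}(\mathcal A(w)-\frac12)$. Multiplying this by $(\lambda\delta/(2|D|))^N$ gives $\varepsilon''$. ∎

With $t=0$, the lemma shows that comparing optimal expectations under a fixed worst-case guarantee is undecidable. We can now complete the classification.

**Theorem 16.** *Let $\gamma\in(0,1)$ be rational with $1/\gamma\notin\mathbb N$, and let $\rho$ be a CVaR mixture. If $\rho$ is the expectation or the worst case, values are rational and computable. Otherwise $\rho$ is hard, so its comparison problem is undecidable and no algorithm solves its choice problem.*

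*Proof.* The case of the expectation is classical [22]. For the worst case, the payoff is continuous, so its essential infimum is the infimum over all runs consistent with the strategy. The value is thus that of a finite deterministic discounted game, which is rational and computable [27].

Otherwise, let $\theta=\mu(\{0\})<1$. By Fubini's theorem,

$$\rho=\theta\operatorname{ess\,inf}+(1-\theta)\rho_\varphi,\qquad\text{where }(1-\theta)\varphi(q)=\int_{(q,1]}\frac{d\mu(p)}p.$$

The weight $\varphi$ is non-increasing. If it is not almost everywhere constant, use the MDP from Theorem 13. Their worst case is $-H$ under every strategy, so they also witness the hardness of $\rho$.

The remaining case is $\rho=\theta\operatorname{ess\,inf}+(1-\theta)\mathbb E$ with $0<\theta<1$. Start the MDP of Lemma 15 with a rational probability $0<\pi<\theta/H$, and otherwise stop with $0$. A strategy with inner payoff $X$ achieves

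$$\theta t+(1-\theta)\pi\,\mathbb EX,\qquad\text{where }t=\min(0,\operatorname{ess\,inf}X).$$

This is negative if $t<-1$, and non-negative for a $0$-safe strategy. So only strategies with $t\in[-1,0]$ matter.

Each such strategy is $t$-safe. Replacing it by another $t$-safe strategy does not decrease the first term. Lemma 15 therefore gives $\mathrm{val}(N_{\mathcal A})\le\mathrm{val}(N_0)$ for empty $\mathcal A$, and $\mathrm{val}(N_{\mathcal A})\ge\mathrm{val}(N_0)+(1-\theta)\pi\varepsilon''$ otherwise. Lemma 4 yields the last two claims. ∎

## 8 Conclusion

We classified the mixtures of CVaR according to whether they can be optimized exactly in discounted MDP. Only the two extreme members can. The same construction covers distortion measures, mean–variance and utilities with a kink. The results concern exact optimization, and do not limit the known approximation methods.

**Table 1.** Summary for rational $\gamma$ with $1/\gamma\notin\mathbb N$.

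| Criterion | Comparison and choice | Reference |
|---|---|---|
| Expectation, worst case | solvable | [22, 27] |
| Every other CVaR mixture | unsolvable | Theorem 16 |
| Every other distortion with an a.e. continuous weight | unsolvable | Theorem 13 |
| Mean–variance, utility with a kink | unsolvable | Theorem 14 |
| VaR, even against a fixed rational threshold | unsolvable | Theorem 6 |

Two cases lie outside our results. First, Theorem 6 concerns a strict bound on the probability. It does not settle whether the existence of a strategy with $\mathbb P[X\ge v]\ge p$ is decidable, nor the target discounted-sum problem. Second, Lemma 5 fails when $1/\gamma$ is an integer, and for these discount factors we have treated only VaR.
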